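# Higher redshift fails for nonabelian compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rognes proposed that, for a Lie group $G$ of rank $k$, the construction $R\mapsto (G\otimes R)^{hG}$ raises chromatic height by $k$. Zha recently proved this for tori and connective $\mathbb E_\infty$-rings, under a necessary condition in height zero. We show that it fails for every compact Lie group with nonabelian identity component, at every prime and every height $n\ge 0$. For example, $(S^3\otimes ku)^{hS^3}$ has height $1$, not $2$. We also show that the predicted height is restored when $R$ is replaced by a finite stage of its Amitsur tower.

## 1. The problem and the results

Fix a prime $p$. All spectra are $p$-local, and "ring" means $\mathbb E_\infty$-ring unless stated otherwise. The *height* $\operatorname{ht}R$ is the supremum of the $n\ge0$ with $K(n)\otimes R\ne0$. It is $-1$ if there are none. For a space $X$, the Loday construction $X\otimes R$ is the tensor in the category of rings. Thus $\mathbb T\otimes R=\mathrm{THH}(R)$, where $\mathbb T$ is the circle group.

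In the section "Higher redshift" of [Ro], Rognes considers $(G\otimes R)^{hG}$ and $(G\otimes R)^{tG}$ for a Lie group $G$ of rank $k$. He suggests that the construction turns a ring of height $n$ into a $v_{n+k}$-periodic one. He reports tests for $R=\mathbb F_p$, with $G$ a small torus, $SO(3)$ or $S^3$. For tori, the question belongs to the higher topological cyclic homology program of Carlsson, Douglas and Dundas [CDD].

### Previous results

Veen [V] detected $v_{k-1}$ for $\mathbb F_p$ and the $k$-torus when $p\ge5$ and $k\le p$. Fang [F] obtained further detection results. The strongest result is due to Zha [Z1, Z2], who settled the case of tori.

Call a ring *admissible* if it is connective, has finite height $n$, and satisfies $\pi_0(R)^\wedge_p[1/p]\neq0$ when $n=0$.

**Zha's theorem** [Z2, Theorems 1.1 and 1.2]. *If $R$ is admissible of height $n$ and $T$ is a torus of rank $k$, then $(T\otimes R)^{hT}$ has height $n+k$.*

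Without admissibility the statement already fails for the circle. To my knowledge, the question for nonabelian groups has remained open.

### New results

**Theorem A.** *Let $G$ be a compact Lie group of rank $k$ whose identity component is not abelian. Let $R$ be one of the following admissible rings, of height $n$:*

1. *$\mathbb Z_{(p)}[\zeta_q]$, where $q=p^2$ for odd $p$ and $q=8$ for $p=2$ (here $n=0$);*
2. *connective complex K-theory $ku$ (here $n=1$);*
3. *$\tau_{\ge0}E_n(L)$, where $E_n(L)$ is Lubin–Tate theory of height $n\ge1$ over an algebraically closed field $L$.*

*Then*
$$\operatorname{ht}\,(G\otimes R)^{hG}\le n+k-1 .$$
*Equality holds if $G$ has semisimple rank one. In particular, $S^3$ and $SO(3)$ produce no redshift.*

The upper bound passes to every ring that receives a map from one of these.

**Theorem B.** *Let $G$ be any compact Lie group of rank $k$, and let $R$ be admissible of height $n$. Choose $N$ with $2N>\dim G-k$, and put*
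$$R_N=\tau_{\ge0}\lim_{\emptyset\ne S\subseteq\{1,\dots,N\}}R^{\otimes S}.$$
*Then $R_N$ is admissible of height $n$, and $(G\otimes R_N)^{hG}$ has height exactly $n+k$.*

If the identity component of $G$ is a torus, we may take $N=1$, and $R_1=R$. The two theorems therefore answer the general question.

**Corollary C.** *Fix $p$ and $n\ge0$. A compact Lie group $G$ satisfies $\operatorname{ht}(G\otimes R)^{hG}=n+\operatorname{rank}G$ for all admissible $R$ of height $n$ if and only if its identity component is a torus. For every other $G$, the height of $(G\otimes R)^{hG}$ is not determined by the height of the admissible ring $R$.*

The same conclusions about redshift hold for the Tate construction. The fiber of $(G\otimes R)^{hG}\to(G\otimes R)^{tG}$ is a colimit of suspensions of $G\otimes R$, so it is $K(m)$-acyclic for all $m>n$.

Two questions are not settled here. Theorem A says nothing about $R=\mathbb F_p$, so it does not conflict with Rognes's tests. It also gives only an upper bound when the semisimple rank is at least two.

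### The method

Glasman [G] writes the Loday construction as a coend over finite sets,
$$X\otimes R\simeq\int^{S}\Sigma^\infty_+X^S\otimes R^{\otimes S}.$$
He obtains a Hodge filtration by truncating $S\mapsto\Sigma^\infty_+X^S$ to sets of bounded size. For the circle, the Adams operation $\psi^j$ acts on the $i$-th layer by $j^i$.

The ring $R_N$ of Theorem B resembles a truncation of the other factor, $S\mapsto R^{\otimes S}$.

Theorem A uses a construction on units that resembles the weight one layer. A root of unity of height $n$ in $R$ gives, in weight one, a root of unity $\omega$ of height $n+1$ in $\mathrm{THH}(R)^{h\mathbb T}$. If the circle bounds in $G$, then $\omega$ becomes divisible by the Euler class $t$ in the spectrum of units. In weight one, multiplication by $p$ is the Adams operation $\psi^p$. Hence $\omega^p$ is given by power series in $[p](t)$. These series have $v_{n+1}$-torsion coefficients and converge $v_{n+1}$-adically. If $\omega$ is primitive of order $p^2$, this forces $v_{n+1}$ to be nilpotent.

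## 2. Notation and quoted results

All group actions are Borel actions. We write $\mathbf K$ for $p$-local algebraic K-theory and $T(n)$ for a telescope of height $n$, with $K(0)=T(0)=\mathbb Q$. For a space $Y$, let $\mathbb S[Y]=\Sigma^\infty_+Y$, and let $\overline{\mathbb S}[Y]$ be the fiber of $\mathbb S[Y]\to\mathbb S$.

A ring map $A\to B$ gives $\operatorname{ht}B\le\operatorname{ht}A$. We use this constantly, together with the following results.

**(Q1)** A $K(m)$-acyclic ring is $K(m+1)$-acyclic [H]. A ring spectrum, not necessarily commutative, is $K(m)$-acyclic if and only if it is $T(m)$-acyclic [LMMT, Lemma 2.3].

**(Q2)** If $\operatorname{ht}A\ge0$, then $\operatorname{ht}\mathbf K(A)=\operatorname{ht}A+1$ [BSY, Theorem E]. The trace $\mathbf K(A)\to\mathrm{THH}(A)^{h\mathbb T}$ is a ring map [BGT].

**(Q3)** Let $B$ be an $\mathbb E_1$-$MU$-algebra form of $BP\langle n\rangle$. Then $\mathbf K(B)\to L_{n+1}\mathbf K(B)$ has bounded above fiber. This combines parts (2) and (3) of [AK, Theorem A], which extends [HW] and [HRW].

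**(Q4)** After $T(n)$-localization, the map $\mathbb S[B^nC_{p^r}]\to\mathbb S[B^nC_{p^{r-1}}]$ induced by the surjection is the projection onto a direct factor [CSY, Proposition 4.5]. For $r=1$, let $\varepsilon\in\pi_0L_{T(n)}\mathbb S[B^nC_p]$ be the idempotent of the factor $L_{T(n)}\mathbb S$.

**(Q5)** A ring map that is a $T(n)\oplus T(n+1)$-equivalence induces a $T(n+1)$-equivalence on $\mathbf K$ [LMMT, CMNN]. For a $T(n)$-local ring $R$, the assembly map
$$\mathbf K(R)[B^{n+1}C_p]\to\mathbf K\big(L_{T(n)}R[B^nC_p]\big)$$
is a $T(n+1)$-equivalence of rings, and it matches the product decompositions of (Q4) on the two sides. This is cyclotomic redshift [BCSY, §4.1].

**(Q6)** The space $B^jC_{p^r}$ has trivial reduced $K(n)$-homology for $j>n$. For $E=E_n(L)$ with $L$ algebraically closed, $L_{K(n)}E[B^nC_{p^r}]$ is a product of $p^r$ copies of $E$ [RW, HL].

## 3. Reduction to a maximal torus

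**Lemma 3.1.** *Let $A$ be a ring with an action of a compact Lie group $G$, and let $T$ be a maximal torus. Then $A^{hG}$ and $A^{hT}$ have the same height.*

*Proof.* There is a ring map $A^{hG}\to A^{hT}$. So it suffices to show that $A^{hG}$ is $K(m)$-acyclic whenever $A^{hT}$ is.

First let $C_p$ act on a $K(m)$-acyclic ring $B$. The orbits $B_{hC_p}$ are acyclic. The Tate diagonal [NS] and the action give ring maps
$$B\to(B^{\otimes p})^{tC_p}\to B^{tC_p},$$
so $B^{tC_p}$ is acyclic. Hence $B^{hC_p}$ is acyclic. By induction, the same holds for any finite $p$-group.

Let $P$ be a Sylow $p$-subgroup of $N_G(T)/T$, with preimage $\widetilde P\subseteq G$. Then $A^{h\widetilde P}=(A^{hT})^{hP}$ is acyclic. The Becker–Gottlieb transfer gives equivariant maps
$$\mathbb S\to\mathbb S[G/\widetilde P]\to\mathbb S.$$
The composite has underlying degree $\chi(G/\widetilde P)$, which is prime to $p$, so it is an equivalence. Thus $A^{hG}$ is a retract of $A^{h\widetilde P}$. ∎

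## 4. Proof of Theorem B

Write $Y^{*N}$ for the $N$-fold join of a space $Y$.

**Lemma 4.1.** *There is a ring map $Y^{*N}\otimes R_N\to Y\otimes R$, natural in $Y$.*

*Proof.* For nonempty $S\subseteq\{1,\dots,N\}$, consider
$$Y^S\to\operatorname{Map}_{\mathrm{CAlg}}(R^{\otimes S},Y\otimes R)\to\operatorname{Map}_{\mathrm{CAlg}}(R_N,Y\otimes R).$$
The first map expresses the functoriality of $-\otimes R$. It is the structure map of Glasman's coend. The second is restriction along $R_N\to R^{\otimes S}$.

The maps $R_N\to R^{\otimes S}$ form a cone, so these composites form a cocone on the diagram $S\mapsto Y^S$ of projections. The colimit of that diagram is $Y^{*N}$. Now take the adjoint. ∎

*Proof of Theorem B.* Each $R^{\otimes S}$ is $K(n+1)$-acyclic, and so is their finite limit. Passing to the connective cover preserves this property. For $n\ge0$ this is because bounded above spectra are $K(n+1)$-acyclic. For $n=-1$ it is because rational acyclicity is a condition on homotopy groups. The ring map $R_N\to R$ now shows that $R_N$ is admissible of height $n$.

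Let $T\subseteq G$ be a maximal torus. A $T$-equivariant map $G\to T^{*N}$ is a section of a bundle over $T\backslash G$ with fiber $T^{*N}$. The fiber is $(2N-2)$-connected, and the base has dimension less than $2N$. So a section exists. By Lemma 4.1 we obtain $T$-equivariant ring maps
$$T\otimes R_N\to G\otimes R_N\to T^{*N}\otimes R_N\to T\otimes R .$$
By Zha's theorem, the homotopy fixed points of both ends have height $n+k$. Hence so does $(G\otimes R_N)^{hT}$. Apply Lemma 3.1. ∎

## 5. Two finiteness statements

In Sections 5–7, fix $n\ge0$ and set
$$m=n+1,\qquad Q=MU/(p,v_1,\dots,v_{m-1}),\qquad v=v_m .$$
Both $Q$ and $Q/v$ admit associative unital products in the homotopy category of $MU$-modules [St]. Fix such products. The spectrum $Q[v^{-1}]$ has the same acyclics as $K(m)$ [Ra1, Theorem 2.1].

For a ring $A$ with $\mathbb T$-action, put
$$\mathcal A_*=\pi_*(Q\otimes A)^{h\mathbb T}.$$
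This is an associative algebra over $\pi_*MU^{h\mathbb T}=MU_*[[t]]$, where $t$ is the Euler class of the standard character. As usual, $[p](t)$ denotes the $p$-series.

Call $A$ *tame* if the unit $\mathbb S\to A^{h\mathbb T}$ factors through a connective spectrum $J$ such that $J\to L_mJ$ has bounded above fiber.

**Lemma 5.1.** *Suppose that $R$ receives an $\mathbb E_1$-map from an $\mathbb E_1$-$MU$-algebra form $B$ of $BP\langle n\rangle$. Then $X\otimes R$ is tame for every nonempty $\mathbb T$-space $X$.*

*Proof.* Choose an orbit map $\mathbb T\to X$. The unit factors as
$$\mathbb S\to\mathbf K(B)\to\mathrm{THH}(R)^{h\mathbb T}\to(X\otimes R)^{h\mathbb T}.$$
By (Q3) we may take $J=\mathbf K(B)$. ∎

**Lemma 5.2.** *Let $A$ be tame.*

(a) *There is an $e\ge1$ with $[p](t)^e\mathcal A_*\subseteq v\mathcal A_*$.*

(b) *If $v$ is nilpotent in $\mathcal A_*$, then $A^{h\mathbb T}$ is $K(m)$-acyclic.*

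*Proof.* Give $J$ the trivial action. By adjunction, the unit of $A$ factors equivariantly as $\mathbb S\to J\to A$.

(a) The ring spectrum $Q/v$ is $K(i)$-acyclic, hence $T(i)$-acyclic, for $0\le i\le m$. It is therefore a filtered colimit of finite spectra of type greater than $m$. Its unit factors through one of them, say $F$.

Since $F\otimes L_mJ=0$, the spectrum $F\otimes J$ is bounded. It is also killed by a power of $p$. So it is built by finitely many extensions from $\mathbb F_p$-modules.

Let $V$ be the character $z\mapsto z^p$, and let $a\colon S^0\to S^V$ be the inclusion. The Euler class of $V$ vanishes in $H^2(B\mathbb T;\mathbb F_p)$. Thus $a\otimes M$ is equivariantly null for every $\mathbb F_p$-module $M$ with trivial action. Nilpotence of $a$ is preserved by extensions, so $a^{\otimes e}\otimes F\otimes J$ is null for some $e$.

The unit of $Q/v\otimes A$ factors equivariantly through $F\otimes J$. Under the Thom isomorphism for $MU$, the map $a$ becomes $[p](t)$. Hence $[p](t)^e=0$ in $\pi_*(Q/v\otimes A)^{h\mathbb T}$. The long exact sequence for multiplication by $v$ gives $[p](t)^e\in v\mathcal A_*$, which proves (a).

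(b) Let $\mathcal N$ be the thick subcategory of spectra generated by all $MU$-modules. It contains the bounded spectra. It contains $L_mJ$ by the Hopkins–Ravenel theorem [Ra2, Chapter 8].

The functor $\tau_{\ge0}$ is exact up to bounded spectra. So the spectra $Y$ with $\tau_{\ge0}Y\in\mathcal N$ form a thick subcategory. This subcategory contains all $MU$-modules, and therefore contains $L_mJ$. Since $J\to\tau_{\ge0}L_mJ$ has bounded fiber, $J\in\mathcal N$.

Put $C=(MU\otimes A)^{h\mathbb T}$. As $Q$ is a finite $MU$-module, the hypothesis says that $Q[v^{-1}]\otimes_{MU}C=0$. In $K(m)_*MU$ the elements $p,\dots,v_{m-1}$ vanish and $v$ is a unit. Hence $K(m)\otimes C$ is a retract of $K(m)\otimes Q[v^{-1}]\otimes_{MU}C$, and is zero.

For every $MU$-module $M$, the spectrum $(M\otimes A)^{h\mathbb T}$ is a $C$-module, so it is $K(m)$-acyclic. The same follows for every $M\in\mathcal N$, and in particular for $J$. Finally, the maps
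$$A\to J\otimes A\to A\otimes A\to A$$
exhibit $A$ as an equivariant retract of $J\otimes A$. ∎

## 6. The weight one class of a root of unity

Following [CSY], a *root of unity of height $n$ and order $p^r$* in $R$ is a ring map
$$\zeta\colon\mathbb S[B^nC_{p^r}]\to R.$$
It is *primitive* if $R\otimes_{\mathbb S[B^nC_p]}\mathbb S$ is $K(n)$-acyclic, where we use the inclusion $C_p\subseteq C_{p^r}$. By (Q1) and (Q4), this means that $\zeta(\varepsilon)=0$ in $\pi_0L_{T(n)}R$.

Let $M=\Sigma^n\mathbb Z/p^r$, and write $C_*(X)$ for chains with coefficients in $\mathbb Z_{(p)}$. Tensor products of chain complexes are derived and taken over $\mathbb Z_{(p)}$. The functor $\mathbb S[\Omega^\infty(-)]$ from connective spectra to rings is left adjoint to $gl_1$, so it commutes with tensors by spaces. Thus $\zeta$ gives a map, natural in $X$,
$$\zeta_X\colon\ \mathbb S\big[\Omega^\infty(C_*(X)\otimes M)\big]\simeq X\otimes\mathbb S[B^nC_{p^r}]\longrightarrow X\otimes R. \tag{1}$$

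The fiber of $C_*(\mathbb T)\to\mathbb Z_{(p)}$ is $\Sigma\mathbb Z_{(p)}$ with trivial action. This is the linearization of the weight one layer of Glasman's filtration on a one-point set. Let
$$\iota\colon\Sigma\mathbb Z_{(p)}\to C_*(\mathbb T)$$
be the inclusion of the fiber. Its underlying class is the fundamental class, and its adjoint $\Sigma\mathbb Z_{(p)}\to C_*(\mathbb T)^{h\mathbb T}$ is an equivalence. Tensoring $\iota$ with $M$ and applying (1) gives an equivariant map
$$\omega\colon\mathbb S[B^mC_{p^r}]\to\mathrm{THH}(R)$$
whose source has trivial action. It induces a homomorphism
$$\omega_*\colon\widetilde Q_*(B^mC_{p^r})\to\pi_*(Q\otimes\mathrm{THH}(R))^{h\mathbb T}.$$
Let $\rho$ be the self-map of $B^mC_{p^r}$ given by multiplication by $p^{r-1}$.

**Proposition 6.1.** *Suppose that $R$ has height $n$ and $\zeta$ is primitive. Then there are $x\in\widetilde Q_*(B^mC_{p^r})$ and $c\ge0$ with $\omega_*\rho_*x=v^c$.*

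*Proof.* Put $Y=B^mC_p$.

*Step 1: K-theory.* Assembly and $\zeta$ give a ring map
$$\kappa\colon\mathbb S[Y]\to\mathbf K(\mathbb S[B^nC_p])\to\mathbf K(R).$$
Let $\widehat R=L_{T(n)}R$. Both $R$ and $\widehat R$ are $T(m)$-acyclic, so $\mathbf K(R)\to\mathbf K(\widehat R)$ is a $T(m)$-equivalence by (Q5).

By primitivity, the map $L_{T(n)}\widehat R[B^nC_p]\to\widehat R$ induced by $\zeta$ kills $\varepsilon$. By (Q5), $L_{T(m)}\kappa$ kills the corresponding idempotent $\varepsilon\in\pi_0L_{T(m)}\mathbb S[Y]$. The element $1-\varepsilon$ has augmentation zero, and $\kappa$ sends it to $1$. Consequently, $1$ lies in the image of
$$\kappa\colon\pi_0L_{K(m)}\overline{\mathbb S}[Y]\to\pi_0L_{K(m)}\mathbf K(R).$$

*Step 2: the trace.* We have $\mathrm{THH}(\mathbb S[\Omega Y])\simeq\mathbb S[\mathcal LY]$, where $\mathcal LY$ is the free loop space. Assembly followed by the trace is the map
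$$\mathbb S[Y]\to\mathbb S[\mathcal LY]^{h\mathbb T}$$
given by constant loops. Indeed, both maps are natural in the space $Y$ and agree for a point, and their source preserves colimits.

The cyclic bar construction identifies $\mathcal LY$ equivariantly with $\Omega^\infty(C_*(\mathbb T)\otimes\Sigma^n\mathbb Z/p)$. The constant loops and $\iota$ each define an equivalence $Y\to(\mathcal LY)^{h\mathbb T}$. So they differ by a self-equivalence of $Y$.

Up to this self-equivalence, the trace of $\kappa$ is therefore the restriction of $\omega$ along $Y\to B^mC_{p^r}$. By Step 1, some $y\in\pi_0L_{K(m)}\overline{\mathbb S}[Y]$ is sent by $\omega$ to
$$1\in\pi_0L_{K(m)}\big(\mathrm{THH}(R)^{h\mathbb T}\big).$$

*Step 3: clearing denominators.* The map $\rho$ factors as $B^mC_{p^r}\to Y\to B^mC_{p^r}$. By (Q4) at height $m$, the first arrow is surjective on $\pi_0L_{K(m)}\mathbb S[-]$, and hence on augmentation ideals. Lift $y$ along it.

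Now apply the Hurewicz map for $Q[v^{-1}]$, a theory which inverts $K(m)$-equivalences. We obtain an element of $\widetilde Q_*(B^mC_{p^r})[v^{-1}]$ that $\omega\rho$ sends to $1\in Q_*(\mathrm{THH}(R)^{h\mathbb T})[v^{-1}]$. Multiply by a sufficiently large power of $v$, and map along
$$Q\otimes\mathrm{THH}(R)^{h\mathbb T}\to(Q\otimes\mathrm{THH}(R))^{h\mathbb T}.$$
This gives the required $x$ and $c$. ∎

## 7. The vanishing theorem

**Theorem 7.1.** *Let $R$ be a ring of height $n\ge0$ that receives an $\mathbb E_1$-map from an $\mathbb E_1$-$MU$-algebra form of $BP\langle n\rangle$. Let $X$ be a $\mathbb T$-space with an orbit map $j\colon\mathbb T\to X$ whose class in $H_1(X;\mathbb Z_{(p)})$ is killed by $p^s$. Suppose that $R$ has a primitive root of unity of height $n$ and order $p^{s+2}$. Then $(X\otimes R)^{h\mathbb T}$ has height exactly $n$.*

*Proof.* Put $A=X\otimes R$ and $r=s+2$. The ring map $A^{h\mathbb T}\to A\to R$ shows that the height is at least $n$. By Lemma 5.1, $A$ is tame. By Lemma 5.2(b) and (Q1), it remains to show that $v$ is nilpotent in $\mathcal A_*$.

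*Step 1: divide by the Euler class.* Consider the Gysin sequence
$$\pi_3C_*(X)^{h\mathbb T}\xrightarrow{\ \bar t\ }\pi_1C_*(X)^{h\mathbb T}\to H_1(X;\mathbb Z_{(p)}),$$
where $\bar t\in H^2(B\mathbb T)$ is the ordinary Euler class. By hypothesis, $p^sj_*\iota=\bar t\,\eta$ for some $\eta$. Hence
$$p^{r-1}j_*\iota=(p\bar t)\,\eta. \tag{2}$$

Regard $\eta$ as an equivariant map $\Sigma^3\mathbb Z_{(p)}\to C_*(X)$. Tensoring with $M$ and applying (1) gives an equivariant map
$$\chi\colon\mathbb S[B^{m+2}C_{p^r}]\to A$$
whose source has trivial action.

In the same way, any $u\in H^2(B\mathbb T)$ gives a Borel equivariant map between spaces with trivial action,
$$\mu_u\colon B^mC_{p^r}\to B^{m+2}C_{p^r}.$$
Concretely, $\mu_u$ is the family of maps $B\mathbb T\times B^mC_{p^r}\to B^{m+2}C_{p^r}$ that classifies cup product with $u$. Equation (2) yields an equivariant homotopy
$$(j\otimes R)\circ\omega\circ\rho\ \simeq\ \chi\circ\mu_{p\bar t}. \tag{3}$$

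*Step 2: use the Adams operation.* Let $\psi^p\colon\mathbb T\to\mathbb T$ be the $p$-th power map. Since $(\psi^p)^*\bar t=p\bar t$, the family $\mu_{p\bar t}$ is the pullback of $\mu_{\bar t}$ along $B\psi^p$.

Take $x$ and $c$ from Proposition 6.1, and put
$$g=(\mu_{\bar t})_*x\ \in\ \pi_*\big(Q\otimes\overline{\mathbb S}[B^{m+2}C_{p^r}]\big)^{h\mathbb T}=\widetilde Q_*(B^{m+2}C_{p^r})[[t]].$$
Then $(\mu_{p\bar t})_*x=(\psi^p)^*g$. The operator $(\psi^p)^*$ fixes constants and is semilinear for $t\mapsto[p](t)$.

Take $e$ from Lemma 5.2(a), set $d=ec+1$, and write
$$g=\sum_{i<d}g_it^i+t^dg'.$$
By (3) and Proposition 6.1,
$$v^c=\sum_{i<d}[p](t)^i\,\chi_*(g_i)+[p](t)^d\,w\qquad\text{in }\mathcal A_*, \tag{4}$$
where $w=\chi_*(\psi^p)^*g'$.

*Step 3: conclude.* By (Q6), $\widetilde Q_*(B^{m+2}C_{p^r})[v^{-1}]=0$. So a single power $v^b$ kills the finitely many coefficients $g_i$ with $i<d$. By the choice of $e$, we have $[p](t)^{ec}w=v^cw'$ for some homogeneous $w'$. Multiplying (4) by $v^b$ gives
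$$\big(1-[p](t)w'\big)\,v^{b+c}=0 .$$

The element $[p](t)w'\in\mathcal A_0$ is divisible by $t$, so it maps to zero in $\pi_0(Q\otimes A)$. Multiplication by $1-[p](t)w'$ is therefore an equivariant self-map of $Q\otimes A$ whose underlying map is homotopic to the identity. Such a map is an equivalence, so it acts bijectively on $\mathcal A_*$. Hence $v^{b+c}=0$. ∎

## 8. Proof of Theorem A

**Lemma 8.1.** *Each ring in Theorem A receives an $\mathbb E_1$-map from an $\mathbb E_1$-$MU$-algebra form of $BP\langle n\rangle$. The first has a primitive height $0$ root of unity of order $q$. The other two have primitive height $n$ roots of unity of every order $p^r$.*

*Proof.* (1) Use $BP\langle0\rangle=\mathbb Z_{(p)}$ and the element $\zeta_q$. It is primitive because $\zeta_p-1$ is rationally invertible.

(2) The Adams summand $\ell$ is such a form [HRW, Proposition 6.2.1], and it maps to $ku$. Line bundles give ring maps
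$$\mathbb S[BC_{p^r}]\to\mathbb S[\mathbb{CP}^\infty]\to ku.$$
The restriction to $BC_p$ is the class of a nontrivial character $\lambda$. Let $D=L_{K(1)}(ku\otimes_{\mathbb S[BC_p]}\mathbb S)$. As $D$ is a $p$-complete $KU$-algebra, $D^0(BC_p)$ is free over $\pi_0D$ on $1,\lambda,\dots,\lambda^{p-1}$. But $\lambda=1$ there by construction. So $D=0$, and the root is primitive.

(3) Let $E=E_n(L)$. By (Q4) and (Q6), $L_{K(n)}E[B^nC_{p^r}]$ has $p^r$ factors. Exactly $p^{r-1}$ of them survive in
$$L_{K(n)}\big(E[B^nC_{p^r}]\otimes_{\mathbb S[B^nC_p]}\mathbb S\big)\simeq L_{K(n)}E[B^nC_{p^{r-1}}].$$
Projection onto any other factor gives a primitive root in $E$. It lifts to $\tau_{\ge0}E$.

It remains to construct the map from $BP\langle n\rangle$ (compare [BHLS]). Let $B$ be an $\mathbb E_3$-$MU$-algebra form [HW], and put $D=L_{K(n)}(E\otimes B)$. Let $\mathfrak m$ be the maximal ideal of $\pi_0E$. Since $B[v_n^{-1}]$ is Landweber exact, $\pi_*D$ is the $\mathfrak m$-adic completion of the flat, even $E_*$-algebra $E_*(B[v_n^{-1}])$.

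The ring $\pi_0D/\mathfrak m$ classifies strict isomorphisms between two height $n$ formal group laws over $L$ with the same value of $v_n$. By Lazard's theorem it is a union of nonzero finite étale $L$-algebras. So it is the ring of locally constant $L$-valued functions on a nonempty profinite set.

Choose a point of this set. Idempotents lift uniquely to the complete ring $\pi_0D$. Invert those that equal $1$ at the chosen point, and then $K(n)$-localize. This gives an $\mathbb E_1$-ring $D'$ under $D$ for which $E\to D'$ is an equivalence modulo $\mathfrak m$. It is therefore an equivalence. The resulting $\mathbb E_1$-map $B\to D'\simeq E$ lifts to $\tau_{\ge0}E$. ∎

*Proof of Theorem A.* Let $T\subseteq G$ be a maximal torus. The identity component $G^0$ is nonabelian, so it has a root. The associated rank one subgroup $H\subseteq G^0$ is $SU(2)$ or $SO(3)$, and $\mathbb T=H\cap T$ is a maximal torus of $H$.

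The group $H_1(H;\mathbb Z_{(p)})$ vanishes for odd $p$ and is killed by $2$ for $p=2$. By Lemma 8.1, Theorem 7.1 applies with $s=0$ or $s=1$ respectively. It gives
$$\operatorname{ht}\,(H\otimes R)^{h\mathbb T}=n .$$

If a torus $T_0$ acts on a ring $A$, there are ring maps
$$\mathbf K(A^{hT_0})\to\mathrm{THH}(A^{hT_0})^{hS^1}\to(S^1\otimes A)^{h(T_0\times S^1)}.$$
By (Q2), adding a circle in this way raises a nonnegative height by at most one.

Write $T=\mathbb T\times T'$, with $T'$ of rank $k-1$, and add the circles of $T'$ one at a time. Each ring of fixed points that occurs maps to $R$, so has nonnegative height. We obtain
$$\operatorname{ht}\,\big((H\times T')\otimes R\big)^{hT}\le n+k-1 .$$
The map $H\times T'\to G$ given by $(h,u)\mapsto uh$ is $T$-equivariant, because $\mathbb T$ and $T'$ commute. So the same bound holds for $(G\otimes R)^{hT}$. By Lemma 3.1 it holds for $(G\otimes R)^{hG}$.

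Finally, suppose that $G$ has semisimple rank one. Then $H$ is normal in $G^0$, and $T'\to G^0/H$ is an isomorphism. As a left $G^0$-space, $G$ is a disjoint union of copies of $G^0$. So there is a $T'$-equivariant map $G\to T'$, and hence a ring map
$$(G\otimes R)^{hG}\to(T'\otimes R)^{hT'}.$$
The target has height $n+k-1$ by Zha's theorem. This gives the reverse inequality. ∎
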